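# Exact Sampling of Stationary and Time-Reversed Queues under Optimal Moment Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of simulating the stationary waiting times of a single-server queue exactly and backwards in time, together with the increments that drive them. Blanchet and Wallwater obtained almost sure termination from a moment of order $1+\varepsilon$, and finite expected cost from a moment of order $2+\varepsilon$. We remove both $\varepsilon$'s and attain the optimal heavy-traffic cost. We then ask whether a finite mean alone gives finite expected cost. It does whenever the increments are lattice or have an absolutely continuous component, even if the first idle time has infinite mean. For general increments it does not: arbitrarily close to any law whose positive part has infinite variance, there is a law for which every exact algorithm has infinite expected cost.

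## 1 Introduction

Coupling from the past [15] and its dominated version [12] produce unbiased samples from stationary distributions. The dominated version needs a stationary bounding process that can be run backwards in time. In queueing applications this process is often a single-server queue [3, 4, 16].

Let $\xi_1,\xi_2,\dots$ be independent copies of a random variable $\xi$ with law $F$ and tail $\bar F(x)=P(\xi>x)$. Our standing assumption is
$$E|\xi|<\infty,\qquad E\xi=-\mu<0. \tag{1.1}$$
Put $S_0=0$, $S_n=\xi_1+\dots+\xi_n$ and $M_n=\max_{k\ge n}(S_k-S_n)$. Since $M_n=(\xi_{n+1}+M_{n+1})^+$, the sequence $(M_n)$ is the stationary waiting-time sequence read backwards. We call $n$ an *idle time* if $M_n=0$. The first idle time $N$ is also the first time at which the walk attains its maximum.

For light tails, Ensor and Glynn [7] sample $M_0$, and Blanchet and Sigman [5] sample the sequence $(S_n,M_n)$. The closest work to ours is that of Blanchet and Wallwater [6], who write $\xi_k=X_k-\mu$. Their main theorem gives an exact algorithm if $E|\xi|^\beta<\infty$ for some $\beta>1$, with finite expected cost if $\beta>2$. They also argue that the heavy-traffic cost is $O(\mu^{-3})$, and that it approaches the relaxation time $\mu^{-2}$ when high moments exist. Their method underlies the multi-server algorithms of [3, 4]. We know of no improvement of these conditions for general increments.

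Our contribution has three parts.

1. Condition (1.1) suffices for termination, and $E(\xi^+)^2<\infty$ suffices for finite expected cost. If $E\xi^2\le s^2$, the cost is $O(s^2/\mu^2)$ with an absolute constant.
2. If $F$ is lattice or has an absolutely continuous component, (1.1) alone gives finite expected cost. This was familiar in special cases such as the M/G/1 queue, where the Pollaczek–Khinchine formula applies. In general $EN$ may be infinite, so the algorithm must find the maximum without simulating the walk up to it.
3. For general $F$, neither the condition $E(\xi^+)^2<\infty$ nor the order $s^2/\mu^2$ can be improved by any algorithm.

Several ingredients are borrowed. Alternating downward runs with crossing tests comes from [5, 6], exponential tilting from [7], and rounding to compute a moment generating function from [6]. Splitting a walk into two parts with opposite added drifts is used in [4]. The time-reversal identities are classical [1, 8, 17]. Bernoulli factories [10, 11] arose from the regenerative sampling problem of [2], and are used in [13] for uniformly ergodic chains. We combine a factory with the Mineka coupling [14] and the von Neumann–Ulam method for linear equations [9].

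Section 2 describes the structure of $(S_n,M_n)$ and states the results. Sections 3, 4 and 5 prove the three parts in turn. Technical lemmas are proved in the appendix.

## 2 Construction of $(S_n,M_n:n\ge0)$ via busy cycles

A *cycle* is a sequence of $k\ge1$ increments whose partial sums satisfy $s_k\le0$ and $s_j<s_k$ for $1\le j<k$. Its *depth* is $-s_k$. A finite path that starts at $0$ and stays in $(-\infty,0]$ splits uniquely into cycles: cut it at the times whose value is not exceeded later.

Let $\tau=\min\{n\ge1:S_n\le0\}$. A *random cycle* is $(\xi_\tau,\dots,\xi_1)$, that is, an ordinary busy cycle in reverse order. Its law on sequences of length $k$ is the restriction of $F^{\otimes k}$ to cycles. Write $p_0=P(M_0=0)$.

**Proposition 1.** *We have $p_0>0$ and $E\tau=1/p_0$. The increments after time $N$ form a concatenation of independent random cycles, independent of the path up to $N$. The cycles end exactly at the later idle times. If $E(\xi^+)^2=\infty$, then $EN=\infty$.*

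*Proof.* The first $i+1$ idle times are $n_0<\dots<n_i$ if and only if three conditions hold: $S_j<S_{n_0}$ for all $j<n_0$; the $i$ blocks between these times are cycles; and $M_{n_i}=0$. These conditions involve disjoint sets of increments, and the last has probability $p_0$. This gives the product structure.

Taking $i=0$ and reversing time gives $P(N=n)=p_0P(\tau>n)$. Summing over $n$ gives $p_0E\tau=1$. Finally,
$$P(\tau>n)\ge \bar F(2\mu n)\,P\Big(\min_{j\le n}S_j\ge-2\mu n\Big),$$
and the last factor tends to $1$ by the strong law. Hence $EN=\infty$ if $\sum_n n\bar F(2\mu n)=\infty$. ∎

We have $M_k=S_{k'}-S_k$, where $k'$ is the first idle time with $k'\ge k$. So only the path up to $N$ is hard to simulate.

**Cost.** We count *function evaluations*, essentially as in [6]. Each of the following is one evaluation:

- an arithmetic operation, comparison, exponential, logarithm or integer part;
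- drawing a uniform number;
- computing $F(I)$ for an interval $I$, or drawing an increment conditioned to lie in $I$.

The algorithm of [6] is tuned with a numerical bound on $E|\xi|^\beta$. We use instead an *envelope*: an integrable function $g$ on $(0,\infty)$ with $g(t)\ge P(|\xi|\ge t)$. Put $G(t)=\int_t^\infty g$. Evaluating $g$ or $G$, or drawing from the density proportional to $g$ on a half-line $(t,\infty)$, is one evaluation.

A bound $E|\xi|^\beta\le s^\beta$ with $\beta>1$ gives the Pareto envelope $\min(1,(s/t)^\beta)$, for which these operations are elementary. Under (1.1) alone one can take $g(t)=P(|\xi|\ge t)$. The draw is then from an integrated tail, as in the Pollaczek–Khinchine sampler.

We call $F$ *regular* if it is concentrated on $\mathbb Z$ (after a change of units), or if it has a nonzero absolutely continuous component. In the second case there are a bounded, compactly supported $f\ge0$ with $\int f>0$, and a function $\chi$ with values in $[0,1]$, such that $\chi(x)F(dx)=f(x)\,dx$. Evaluating $f$ or $\chi$ is then also one evaluation. For example, if $F$ has a density $F'$, take $f=\min(F',b)1_{[-b,b]}$ for a large $b$, and $\chi=f/F'$.

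An *algorithm* is a finite program built from these operations. It is given $\mu$, and it may contain finitely many rational tuning constants chosen to suit $F$. Stopping times refer to the filtration of $(S_k,M_k:k\ge0)$.

**Theorem 2.** *Assume (1.1), and let $g$ be any envelope.*

*(a) There is an algorithm that generates $(S_k,M_k)$, $k=0,1,2,\dots$, exactly and sequentially, each term at almost surely finite cost. If $E(\xi^+)^2<\infty$, the terms $k\le\nu$ have finite expected cost for every stopping time $\nu$ of finite mean, and $N$ is such a time.*

*(b) If $E\xi^2\le s^2$ and $g(t)=\min(1,s^2/t^2)$, the expected cost is at most $C(n+s^2/\mu^2)$ for the terms $k\le n$, and at most $Cs^2/\mu^2$ for the terms $k\le N$. Here $C$ is an absolute constant.*

*(c) If $F$ is regular, there is an exact sequential algorithm and a finite constant $C_{F,g}$ such that, for every stopping time $\nu$, the terms $k\le\nu$ have expected cost at most $C_{F,g}(1+E\nu)$. In particular, $M_0$ is sampled at finite expected cost under (1.1) alone.*

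**Theorem 3.** *Let $\xi^\circ$ satisfy (1.1), let $\eta>0$, and let $g$ be an envelope for $|\xi^\circ|+\eta$. Let $N^\circ$ be the first idle time for increments distributed as $\xi^\circ-\eta$. There is a random variable $\xi$ with $E\xi=-\mu$ and $|\xi-\xi^\circ|\le\eta$ such that every algorithm that uses the envelope $g$ and samples $M_0$ exactly has expected cost at least $EN^\circ/2$. In particular:*

*(a) If $E((\xi^\circ)^+)^2=\infty$, then no algorithm for this $\xi$ has finite expected cost.*

*(b) If $\mu/s$ is small enough, there is a law in the setting of Theorem 2(b) for which every algorithm for $M_0$ has expected cost at least $s^2/(100\mu^2)$.*

## 3 Sampling $M_0$ jointly with $(S_1,\dots,S_N)$

### 3.1 Choice of parameters

Let $\kappa=\mu/4$. Choose a multiple $m\ge\mu$ of $\kappa$ such that
$$E\min(|\xi|,\xi^2/m)\le\mu/16,\qquad G(m)\le\mu/16. \tag{3.1}$$
This is possible by dominated convergence. In the setting of Theorem 2(b), any multiple $m\ge16s^2/\mu$ works. Note that (3.1) implies $E[|\xi|;|\xi|>m]\le\mu/16$.

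Let the steps of the walk occur at the epochs of a Poisson process of rate one. Call a step *big* if it exceeds $m$, and *small* otherwise. For $x\le m$ put $\varphi(x)=\kappa\lceil\max(x,-m)/\kappa\rceil$, so that $x\le\varphi(x)$ and $|\varphi(x)|\le m$. Define
$$A_t=\kappa t+\sum_{\text{small steps in }[0,t]}\varphi(\xi_i),\qquad B_t=-\kappa t+\sum_{\text{big steps in }[0,t]}\xi_i .$$
These processes are independent, and their sum dominates the walk. Let
$$\sigma_A=\inf\{t:A_t>m\},\qquad\sigma_B=\inf\{t:B_t>0\},\qquad\sigma=\sigma_A\wedge\sigma_B.$$
If $\sigma=\infty$, the walk never exceeds $m$.

The number
$$\psi=\log Ee^{A_1/m}=\kappa/m+E[e^{\varphi(\xi)/m}-1;\ \xi\le m]$$
can be computed exactly with $O(m/\mu)$ evaluations, because $\varphi$ takes $O(m/\mu)$ values. Put $\rho=E[\xi;\xi>m]/\kappa$, so $\rho\le1/4$. The next two lemmas are proved in Appendix A.

**Lemma 4.** $\psi\le-\mu/(8m)$.

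**Lemma 5.** *On $\{\sigma_B<\infty\}$, the path of $B$ on $[0,\sigma_B]$ has the following defective law. Take $(y,x)$ from the measure $\kappa^{-1}1\{y>0,\ x>y\vee m\}\,dy\,F(dx)$. Run a copy of $B$ until the time $t$ at which it hits $-y$. Reflect its jump times in $[0,t]$, and add a jump $x$ at time $t$. Consequently,*
$$P(\sigma_B<\infty)=\rho,\qquad E[\sigma_B;\sigma_B<\infty]=\frac{E[\xi^2;\xi>m]}{2\kappa^2(1-\rho)}.$$

### 3.2 Sampling the path up to $\sigma$

**Algorithm 1.** Toss a fair coin and follow the corresponding branch. Whenever no path is returned, report "$\sigma=\infty$".

- *Heads.* Draw an exponential time $\zeta$ of rate $-\psi$. Generate small steps with the tilted intensity $e^{\varphi(x)/m}1\{x\le m\}F(dx)$, by thinning a stream of rate $e$, until time $\sigma_A\wedge\zeta$. If $\sigma_A<\zeta$, retain them with probability $2\exp(-A_{\sigma_A}/m)\le2/e$. If they are retained, generate the big steps on $[0,\sigma_A]$ from their nominal law, and return the combined path if $\sigma_B>\sigma_A$.
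- *Tails.* Draw $y>0$ from the defective density $2\bar F(y\vee m)/\kappa$. If a value is obtained, draw $x$ from $F$ conditioned on $(y\vee m,\infty)$, and build the big steps on $[0,\sigma_B]$ as in Lemma 5. Generate the small steps on $[0,\sigma_B]$ from their nominal law, and return the combined path if $\sigma_A>\sigma_B$.

The defective density is sampled as follows. With probability $2m\bar F(m)/\kappa$, take $y$ uniform on $(0,m)$. With probability $2G(m)/\kappa$, draw $y$ from $g$ on $(m,\infty)$ and keep it with probability $\bar F(y)/g(y)$. By (3.1), each of the two options has probability at most $1/2$.

**Proposition 6.** *Algorithm 1 returns the path on $[0,\sigma]$ with its nominal law restricted to $\{\sigma<\infty\}$, and $P(\sigma=\infty)>1/3$. It terminates almost surely, and its expected cost is at most an absolute constant times*
$$\Gamma:=m/\mu+E[\xi^2;\xi>m]/\mu^2.$$

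*Proof.* On $[0,t]$, the tilted law has density $\exp(A_t/m-\psi t)$ with respect to the nominal law. Given a tilted path with $\sigma_A<\infty$, the probability of heads, of $\zeta>\sigma_A$ and of retention is $\exp(-A_{\sigma_A}/m+\psi\sigma_A)$. This cancels the density. So the first branch produces the nominal law restricted to $\{\sigma_A<\sigma_B\}$, and $P(\sigma_A<\infty)\le1/e$.

By Lemma 5, the second branch produces the nominal law restricted to $\{\sigma_B<\sigma_A\}$. Finite ties have probability zero, since $\sigma_B$ is independent of $\sigma_A$ and has no atoms in $[0,\infty)$. Also $P(\sigma<\infty)\le1/e+1/4<2/3$.

Steps are generated at a bounded rate. The simulated time is at most $\zeta$ in the first branch and equals $\sigma_B$ in the second. Lemmas 4 and 5 give the cost bound. ∎

### 3.3 Building the path, and proof of Theorem 2(a) and (b)

**Algorithm 2.** Start from the empty path.

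1. Append fresh increments until the walk is at least $m$ below its running maximum.
2. Call Algorithm 1. If it returns a path, append its increments and go to Step 1. Otherwise stop, and output the path up to the first time at which it attains its maximum.

Each call takes place at a stopping time of the walk. By the strong Markov property and Proposition 6, the simulated path has the correct law. When the algorithm stops, the future of the walk never rises more than $m$ above its current position, so it never exceeds the running maximum. The output is therefore $(S_0,\dots,S_N)$.

Step 1 ends no later than the time at which the walk with increments $\max(\xi_i,-m)$ has fallen by $m$. That walk has drift at most $-15\mu/16$ and overshoot at most $m$. By Wald's identity, Step 1 uses at most $3m/\mu$ increments on average.

Each call of Algorithm 1 stops the procedure with probability greater than $1/3$, independently of the past. So Algorithm 2 terminates almost surely, and its expected cost is $O(\Gamma)$. In particular, $EN=O(\Gamma)$.

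After time $N$ we append random cycles when they are needed, as in Proposition 1. At most $\nu$ cycles are needed to reach a stopping time $\nu$, and each has expected cost $O(E\tau)$ given the past. This proves (a).

For (b), the smallest multiple $m\ge16s^2/\mu$ gives $\Gamma=O(s^2/\mu^2)$, since $s\ge\mu$. By stationarity, the first idle time at or after $n$ has mean $n+EN$. So the cycles needed to reach time $n$ contain $n$ increments on average. ∎

## 4 Sampling $M_0$ without reaching time $N$: regular increments

In this section $F$ is regular, and constants may depend on $F$ and $g$. Let $\lambda$ be counting measure on $\mathbb Z$ in the lattice case, and Lebesgue measure otherwise. Positions range over $\mathbb Z$ or $\mathbb R$ accordingly.

In the lattice case we may assume that the support of $F$ generates $\mathbb Z$. We take $\chi=1_{[-b,b]}$ for a large integer $b$, and $f(x)=\chi(x)F(\{x\})$. In both cases, then, $\chi\,dF=f\,d\lambda$, the function $f$ is bounded and vanishes outside some interval $[-b,b]$, and $\epsilon:=\int f\,d\lambda>0$.

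### 4.1 An occupation density

Let $T=\min\{n\ge1:S_n>0\}$, so that $P(T=\infty)=p_0$. Define
$$U(dx)=\sum_{n\ge0}P(S_n\in dx,\ T>n),\qquad w(y)=\int f(y-x)\,U(dx).$$
Let $\Sigma_k$ be the sum of the depths of $k$ independent random cycles. By the splitting into cycles, $U$ is the renewal measure of $(-\Sigma_k)_{k\ge0}$. Thus $U$ gives uniformly bounded mass to unit intervals. The function $w$ is bounded, vanishes for $y>b$, and satisfies
$$w(y)=\sum_{k\ge0}Ef(y+\Sigma_k)=f(y)+Ew(y+\Sigma_1). \tag{4.1}$$

Estimating $w(y)$ directly from (4.1) takes time of order $|y|$. Our aim is to do it in bounded time. Put
$$r(t)=P(\xi\le t)\quad(t<0),\qquad r(t)=-\bar F(t)\quad(t\ge0).$$
Then $|r(t)|\le g(|t|)$ for $t\ne0$, and $\int r\,d\lambda=\mu$.

**Lemma 7.** *For $y<-b$,*
$$w(y)=Ew(y-\xi),\qquad\int r(t)\,w(y-t)\,\lambda(dt)=\epsilon p_0. \tag{4.2}$$

*Proof.* On $(-\infty,0)$ we have $U=U*F$. Since $f(y-\cdot)$ is supported there, the first identity follows.

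For $z<0$, telescoping gives
$$\sum_{0\le n<T}\big(1\{S_{n+1}\le z\}-1\{S_n\le z\}\big)=1\{T=\infty\}.$$
Taking expectations yields $\int r(z-x)\,U(dx)=p_0$. The interchange is justified because $\int|r(z-x)|\,U(dx)$ is bounded in $z$: indeed $|r|$ is integrable and monotone on each half-line. Now integrate against $f(y-z)\lambda(dz)$. ∎

### 4.2 Flipping a coin with probability proportional to $w(y)$

A *$p$-coin* is a Bernoulli variable with mean $p$. We use the following published result.

**Huber's factory** [10, Theorem 1]. *Let $C>1$ and $\delta\in(0,1)$ be known, and suppose $Cp\le1-\delta$. From independent $p$-coins with $p$ unknown, one can produce a $Cp$-coin using at most $9.5\,C/\delta$ coins on average.*

The procedure in [10] performs a bounded number of elementary operations per coin.

Call a function $v$ *estimable* if, given $y$, we can generate a random number with mean $v(y)$ whose absolute value and expected cost are bounded uniformly in $y$. The next two lemmas are proved in Appendices B and C.

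**Lemma 8.** *(i) Let $v$ be bounded. Suppose that, given $y$, we can generate at bounded expected cost a number $a$ and a fixed finite number of pairs $(\gamma_i,Y_i)$, with $a$ and the $\gamma_i$ uniformly bounded, such that*
$$v(y)=E\Big[a+\sum_i\gamma_iv(Y_i)\Big],\qquad E\sum_i|\gamma_i|\le\tfrac12 .$$
*Then $v$ is estimable. The estimator is nonnegative if $a$ and the $\gamma_i$ are nonnegative.*

*(ii) If $v$ is estimable and $\inf v>0$, then for all large $C$ a $v(y)/C$-coin can be flipped at bounded expected cost.*

**Lemma 9.** *Given $y$ and $t$, we can generate, at bounded cost per step, a process $(Y_n,Y_n')$ started at $(y,y-t)$ with the following properties.*

- *Given the past, each coordinate has an increment distributed as $-\xi$. In the lattice case the increment is instead an equal mixture of $-\xi$ and $0$.*
- *The law of $(Y_n-y,Y_n'-y)_{n\ge0}$ does not depend on $y$.*
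- *Almost surely $Y_n=Y_n'$ for some $n$.*

**Proposition 10.** *There are $L>b$ and $w_0>0$ such that $w\ge w_0$ on $(-\infty,-L]$. For all large $C$, a $w(y)/C$-coin and an $\epsilon p_0/C$-coin can be flipped at an expected cost that is bounded uniformly in $y$.*

*Proof.* Draw $t$ from the density $g(|t|)/(2G(0))$ on $\mathbb R$, and put $\omega=2G(0)r(t)/(\mu g(|t|))$. In the lattice case replace $t$ by $\lfloor t\rfloor$, which does not change $r(t)$. Then $|\omega|\le C_0:=2G(0)/\mu$, and $E[\omega u(t)]=\mu^{-1}\int ru\,d\lambda$ for bounded $u$. By (4.2), for $y<-b$,
$$D(y):=w(y)-\epsilon p_0/\mu=E\big[\omega\,(w(y)-w(y-t))\big].$$

*Step 1: a contraction for $y\le-L$.* Run the pair of Lemma 9 until the coordinates meet, or one of them enters $[-b,\infty)$, or $K$ steps have been made. Call the final positions $(Y,Y')$. By the first identity in (4.2), $w(Y_n)$ and $w(Y_n')$ are bounded martingales up to that time. Hence
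$$D(y)=E\big[\omega\,1\{Y\ne Y'\}\,(w(Y)-w(Y'))\big]. \tag{4.3}$$

Fix $\delta>0$ with $8C_0\delta\le1$ and $C_0\delta\|w\|_\infty\le\epsilon p_0/(2\mu)$. Choose $K$ so that the unstopped pair meets within $K$ steps with probability at least $1-\delta/2$. Then choose an integer $L>b$ so that
$$P\Big(\max_{n\le K}(Y_n\vee Y_n')-y\ge L-b\Big)\le\delta/2.$$
Both probabilities include the randomness of $t$, and neither depends on $y$. Thus $P(Y\ne Y')\le\delta$ for all $y\le-L$. By (4.3), $w(y)\ge w_0:=\epsilon p_0/(2\mu)$ for these $y$.

*Step 2: the region $y\ge-L$.* Choose $k$ with $P(\Sigma_k\le L+b)\le1/2$. By (4.1),
$$w(y)=E\Big[\sum_{i<k}f(y+\Sigma_i)+1\{y+\Sigma_k\le b\}\,w(y+\Sigma_k)\Big].$$
This recursion stays in $[-L,\infty)$, and generating $k$ cycles has finite expected cost. Lemma 8(i) gives a bounded nonnegative estimator of $w$ on this region, and therefore a $w(y)/C$-coin for large $C$.

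*Step 3: the region $y<-L$.* Write
$$w(y)=w(-L)+D(y)-D(-L).$$
Take for $a$ the estimator of $w(-L)$ from Step 2, and expand both terms $D$ by (4.3). This gives four pairs $(\gamma_i,Y_i)$ with $E\sum|\gamma_i|\le4C_0\delta\le1/2$. For $y\ge-L$, take for $a$ the estimator of $w(y)$ from Step 2, and set $\gamma_i=0$.

Lemma 8(i) now shows that $w$ is estimable everywhere. Lemma 8(ii) gives the coin on $(-\infty,-L]$. Finally, the positive constant $\epsilon p_0=\mu E[\omega\,w(-L-t)]$ is estimable, so Lemma 8(ii) applies to it too. ∎

### 4.3 Sampling $M_0$

The path up to $N$ is a concatenation of *excursions*. These are independent copies of $(\xi_1,\dots,\xi_T)$, taken until the first copy with $T=\infty$. The number of copies is geometric with mean $1/p_0$, and $M_0$ is the sum of the finite heights $S_T$.

*Mark* each step independently with probability $\chi(\xi_n)$. Let $\mathcal E$ be the event that some step $n<T$ is marked. To sample an excursion, first simulate the walk until $T$ or the first marked step. This takes at most $1/\epsilon$ steps on average. If $\mathcal E$ fails, we have the whole excursion. Otherwise we discard the simulation and sample from the conditional law given $\mathcal E$, as follows.

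We have $P(\mathcal E,T=\infty)=p_0$. On $\mathcal E\cap\{T<\infty\}$, cut the excursion just after its last marked step before $T$.

- The first part, the *head*, consists of $k\ge0$ cycles followed by a marked step. It ends at some $y\le0$.
- The second part, the *tail*, consists of unmarked steps that stay in $(-\infty,0]$, followed by one step into $(0,\infty)$. Let $R(y,\cdot)$ be its defective law for a walk started at $y$.

Write $Q$ for the law of a random cycle. The marked step of the head equals $y+\Sigma_k$. So the law of the excursion on $\mathcal E\cap\{T<\infty\}$ is
$$1\{y\le0\}\,\lambda(dy)\,\Big[\sum_{k\ge0}Q(d\mathcal C_1)\cdots Q(d\mathcal C_k)\,f(y+\Sigma_k)\Big]\,R(y,d\,\mathrm{tail}). \tag{4.4}$$
By (4.1), the bracket has total mass $w(y)$. The height $S_T$ is determined by $y$ and the tail, so the head need not be generated yet.

Fix $C_1$ so large that Proposition 10 applies with both $C=C_1$ and $C=C_1G(0)$.

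**Algorithm 3.** Repeat the following attempt until something is returned. Toss a fair coin. On heads, return "$T=\infty$" with probability $\epsilon p_0/(C_1G(0))$. On tails, proceed as follows.

1. Draw $t$ from the density $g/G(0)$, and continue with probability $\bar F(t)/g(t)$. Draw $x$ from $F$ conditioned on $(t,\infty)$. Put $z=-t$, or $z=-\lfloor t\rfloor$ in the lattice case.
2. Draw increments with marks until the first marked one, which is discarded. Call the others $x_1,\dots,x_j$. Continue only if $z-x_1-\dots-x_i\le0$ for all $i\le j$. Put $y=z-x_1-\dots-x_j$.
3. With probability $w(y)/C_1$, return $y$ and the tail $(x_j,\dots,x_1,x)$.

**Proposition 11.** *Algorithm 3 has finite expected cost. Its output has the conditional law, given $\mathcal E$, of the outcome "$T=\infty$" or the pair $(y,\mathrm{tail})$.*

*Proof.* Step 1 gives $(z,x)$ the defective law $G(0)^{-1}1\{z\le0<z+x\}\lambda(dz)F(dx)$. In Step 2, the increments $(x_1,\dots,x_j)$ have the defective law $\epsilon\prod_i(1-\chi(x_i))F(dx_i)$. The change of variable from $z$ to $y$ preserves $\lambda$. So after Step 2 the pair $(y,\mathrm{tail})$ has the defective law
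$$\epsilon\,G(0)^{-1}\,1\{y\le0\}\,\lambda(dy)\,R(y,d\,\mathrm{tail}). \tag{4.5}$$
Compare this with (4.4). After Step 3, every outcome, including "$T=\infty$", is returned with $\epsilon/(2C_1G(0))$ times its nominal probability on $\mathcal E$. Each attempt has finite expected cost by Proposition 10, and succeeds with a fixed positive probability. ∎

Wald's identity now shows that $M_0$ is obtained at finite expected cost.

### 4.4 From $M_0$ to $(S_k,M_k:k\ge0)$, and proof of Theorem 2(c)

For $k\le N$ we have $M_k=M_0-S_k$, and after $N$ we append random cycles. It remains to generate each head, given its endpoint $y$, one cycle at a time as further increments are requested.

**Algorithm 4.** Start in state $y'=y$ and repeat the following round. Toss a fair coin.

- On heads, with probability $f(y')/C_1$, output the final step $y'$ and stop.
- On tails, generate a random cycle, of depth $H$ say. With probability $w(y'+H)/C_1$, output it and move to state $y'+H$.

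By (4.1), a round in state $y'$ produces output with probability $w(y')/(2C_1)$. The law of outputting $\mathcal C_1,\dots,\mathcal C_k$ and then stopping is therefore
$$\prod_{i=1}^k\frac{Q(d\mathcal C_i)\,w(y+\Sigma_i)}{w(y+\Sigma_{i-1})}\cdot\frac{f(y+\Sigma_k)}{w(y+\Sigma_k)}=\frac{Q(d\mathcal C_1)\cdots Q(d\mathcal C_k)\,f(y+\Sigma_k)}{w(y)}.$$
This is the conditional law prescribed by (4.4). A visit to state $y'$ has expected cost at most $C_2/w(y')$ for some constant $C_2$.

Consider first the states $y'>-L$. Given $y$, their total expected cost is at most
$$\sum_{k\ge0}\frac{C_2}{w(y)}\,P(-L<y+\Sigma_k\le b)\le\frac{C_3}{w(y)},$$
because $U$ gives bounded mass to intervals of length $L+b$. Integrate this against (4.4). The factor $w(y)$ cancels, and the measure (4.5) has mass at most one. So the result is at most $C_3G(0)/\epsilon$ per excursion, and these states have finite total expected cost.

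A visit to a state $y'\le-L$ has expected cost at most $C_2/w_0$ given the past. A cycle after time $N$ has expected cost $O(E\tau)$ given the past. Each such visit or cycle is started only when another increment is requested, and it supplies at least one. At most $\nu$ of them are started before the terms $k\le\nu$ are known, so together they cost $O(E\nu)$ on average. This proves Theorem 2(c). ∎

## 5 Lower bounds: proof of Theorem 3

We give $F$ many atoms at generic locations. The value of $M_0$ then records which atoms the walk used, and an algorithm can learn the location of an atom only by drawing it.

**The laws.** Put $h=\eta/2$. Round $\xi^\circ$ at random to a neighbouring point $Z$ of $h\mathbb Z$, in such a way that $E[Z\mid\xi^\circ]=\xi^\circ$. Let $J$ be an independent *label*, with $P(J=j)=q_j>0$ for all $j\ge1$. For a sequence $\theta$ with $\theta_j\in(h2^{-j},h2^{1-j})$, define
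$$\Lambda=\sum_jq_j\theta_j,\qquad\xi=Z+\theta_J-\Lambda.$$
Then $E\xi=-\mu$ and $|\xi-\xi^\circ|\le\eta$, so $g$ is an envelope for every $\theta$.

We choose the $q_j$ so that
$$E\,\#\{J_1,\dots,J_{N^\circ}\}\ge EN^\circ/2, \tag{5.1}$$
where the labels are independent of $N^\circ$. Divide the labels into groups $i=1,2,\dots$, where group $i$ has $n_i$ labels of probability $2^{-i}/n_i$ each. The expected number of distinct labels seen from group $i$ is
$$E\big[n_i\big(1-(1-2^{-i}/n_i)^{N^\circ}\big)\big],$$
which tends to $2^{-i}EN^\circ$ as $n_i\to\infty$. Choose $n_i$ to make it at least $2^{-i-1}EN^\circ$ if $EN^\circ<\infty$, and at least $1$ otherwise. This gives (5.1).

Since $\xi_i\ge\xi_i^\circ-\eta$, we have $S_{N^\circ}>S_k$ for every $k<N^\circ$. Hence $N\ge N^\circ$.

**Generic locations.** Now take the $\theta_j$ independent and uniform on their intervals. Let $I$ be a finite set of labels, and let $(k_j)$ be a finitely supported integer sequence whose support is not contained in $I$. Let $\mathcal U$ be independent of $\theta$. For every Borel function $\Phi$,
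$$P\Big(\sum_jk_j\theta_j=\Phi\big(\mathcal U,\Lambda,(\theta_j)_{j\in I}\big)\Big)=0. \tag{5.2}$$
To see this, pick $j\notin I$ with $k_j\ne0$, and pick $j'\notin I$ with $k_{j'}=0$. Condition on $\mathcal U$ and on all coordinates other than $\theta_j$ and $\theta_{j'}$. The pair $(\theta_j,\Lambda)$ then has a density in the plane, and the event confines it to the graph of a function of $\Lambda$.

Consider real numbers of the form
$$z-n\Lambda+\sum_jk_j\theta_j,\qquad z\in h\mathbb Z,\ n\in\mathbb Z,\ (k_j)\text{ a finitely supported integer sequence}. \tag{5.3}$$
By (5.2) with $I=\emptyset$, for almost every $\theta$ each such number $x$ determines its sequence $(k_j)$. Let $\ell(x)$ be the size of the support of that sequence. The maximum $M_0=S_N$ has the form (5.3), with $k_j=\#\{i\le N:J_i=j\}$. By (5.1) and $N\ge N^\circ$,
$$E\,\ell(M_0)\ge EN^\circ/2.$$

**What an algorithm can learn.** The order of the atoms $z+\theta_j-\Lambda$ does not depend on $\theta$. Each value $F((-\infty,x])$ or $F((-\infty,x))$ has the form $P(Z<z)+P(Z=z)P(J\ge j)$ with $z\in h\mathbb Z$ and $j\le\infty$. So all interval probabilities lie in a fixed countable set.

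Define the *transcript* of a run to be the list of interval probabilities returned and of the pairs $(z,j)$ identifying the increments drawn. There are countably many finite transcripts. Fix a program and a transcript, and let $I$ be the set of labels in that transcript. The output is then a Borel function of $\Lambda$, of $(\theta_j)_{j\in I}$, and of the uniform numbers $\mathcal U$ that the program uses for its own draws, including those from $g$.

There are countably many programs, transcripts and expressions (5.3). By (5.2) and Fubini's theorem, almost every $\theta$ has the following property. For every program, almost surely, an output $x$ of the form (5.3) satisfies $\ell(x)\le|I|$.

Fix such a $\theta$, for which $\ell$ is also well defined. If an algorithm's output has the law of $M_0$, then its expected cost is at least
$$E|I|\ge E\,\ell(M_0)\ge EN^\circ/2.$$

**The two special cases.** Part (a) follows from Proposition 1 applied to $\xi^\circ-\eta$.

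For (b), let $\xi^\circ=-\mu\pm s/2$ with equal probabilities, and let $\eta=\mu\le s/4$. Then $|\xi^\circ|+\eta\le s$, so we are in the setting of Theorem 2(b). By Sparre Andersen's theorem [8, Section XII.8], $EN^\circ=\sum_{n\ge1}P(S_n^\circ>0)$, where $S^\circ$ has steps $-2\mu\pm s/2$. Let $\mathcal N$ be standard normal. The central limit theorem and Fatou's lemma give
$$\liminf_{\mu/s\to0}\frac{\mu^2}{s^2}EN^\circ\ge\int_0^\infty P(\mathcal N>4\sqrt t)\,dt=\frac1{32}.$$
This proves (b). ∎

## 6 Conclusions

For general increments, a finite second moment of $\xi^+$ is the exact moment condition for finite expected cost, and $s^2/\mu^2$ is the exact worst-case order in heavy traffic. For regular increments, stability alone suffices. This covers every stable GI/GI/1 queue in which the service time or the inter-arrival time has a density, or in which both are integer-valued.

We have not determined the best heavy-traffic order for regular laws, and the constant in Theorem 2(c) has not been optimized. Theorem 3 is a worst-case statement, and does not classify individual singular non-lattice laws.

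## Appendix

### A Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* By (3.1),
$$E[\varphi(\xi);\xi\le m]\le E[\xi;\xi\le m]+E[|\xi|;\xi<-m]+\kappa\le-\mu+\frac{\mu}{16}+\frac\mu4 .$$
Since $|\varphi(x)|\le\min(|x|,m)+\kappa$ and $m\ge\mu$,
$$\frac1mE[\varphi(\xi)^2;\xi\le m]\le2E\min(|\xi|,\xi^2/m)+\frac{2\kappa^2}m\le\frac\mu4 .$$
Using $e^u-1\le u+u^2$ for $|u|\le1$, we obtain
$$m\psi\le\frac\mu4+\Big(-\mu+\frac\mu{16}+\frac\mu4\Big)+\frac\mu4=-\frac{3\mu}{16}.\qquad∎$$

*Proof of Lemma 5.* This is the classical description of the first M/G/1 ladder epoch; we recall the argument. Consider the path before $\sigma_B$ together with the final jump $x$. By the compensation formula, their law is the integral over $t>0$ of the law of $B$ on $[0,t]$, restricted to $\{\sup_{u\le t}B_u\le0\}$ and multiplied by $1\{x>m\vee(-B_t)\}F(dx)$.

Reflecting the jump times in $[0,t]$ preserves the law of $B$ and the value $B_t$. It turns the restriction into $\{B_t=\inf_{u\le t}B_u\}$. The running infimum is continuous, decreases at speed $\kappa$ at such times, and is otherwise constant. So the substitution $y=-B_t$ gives $dt=dy/\kappa$, where $t$ is the hitting time of $-y$ for almost every $y$. This proves the description.

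The total mass is $\kappa^{-1}\int_0^\infty\bar F(y\vee m)\,dy=\rho$. By Wald's identity, the hitting time of $-y$ has mean $y/(\kappa(1-\rho))$. Integrating against $\kappa^{-1}\bar F(y\vee m)\,dy$ gives the last formula. ∎

### B Proof of Lemma 8

(i) Choose one pair uniformly at random and multiply its weight by the number of pairs. This reduces the problem to a single pair $(\gamma,Y)$. Let $C\ge1$ bound $|a|$ and $|\gamma|$, and put $p=E|\gamma|/C$.

A *trial* generates $(\gamma,Y)$ and accepts it with probability $|\gamma|/C$, so a trial is a $p$-coin. Since $\frac32Cp\le\frac34$, Huber's factory gives a $\frac32Cp$-coin at bounded expected cost. Define the estimator recursively:

- With probability $1/3$, generate $a$ and return $3a$.
- Otherwise flip the $\frac32Cp$-coin. If it fails, return $0$. If it succeeds, run trials until one is accepted, and return $\operatorname{sgn}(\gamma)$ times a new estimate at $Y$.

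The last case has probability $Cp\le1/2$ and uses $1/p$ trials on average. So each level of the recursion has bounded expected cost, and the expected number of levels is at most two.

The output is bounded by $3C$, and it is nonnegative if $a$ and $\gamma$ are. Its mean $\tilde v$ satisfies $\tilde v(y)=E[a+\gamma\tilde v(Y)]$. Therefore $\|\tilde v-v\|_\infty\le\frac12\|\tilde v-v\|_\infty$, and $\tilde v=v$.

(ii) Let the estimator $\hat v$ be bounded by $C$, and let $0<v_0<\inf v$. A coin with conditional success probability $(1-\hat v/C)/2$ is a $p$-coin with
$$2p=1-v(y)/C\le1-v_0/C.$$
Apply Huber's factory with multiplier $2$, and take the complement. ∎

### C Proof of Lemma 9

In the lattice case, at each step choose one of the two coordinates by a fair coin and subtract a fresh increment from it. The difference of the coordinates is a symmetric random walk with integrable steps that generate $\mathbb Z$. It is irreducible, and it is recurrent by the Chung–Fuchs theorem, so it hits $0$.

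In the other case, let $\alpha(d)=\int\min(f(x),f(x+d))\,dx$. Translation is continuous in $L^1$, so there is $d_0>0$ such that $\alpha(d)>0$ for $0\le d\le d_0$. Assume $t\ne0$, and put $d=|t|/\lceil|t|/d_0\rceil$.

At each step draw $\xi$ from $F$. Set $\xi'=\xi\pm d$ with respective probabilities
$$\tfrac12\chi(\xi)\min\big(1,f(\xi\pm d)/f(\xi)\big),$$
read as $0$ if $f(\xi)=0$. Otherwise set $\xi'=\xi$.

The mass moved from $x$ to $x+d$ is $\frac12\min(f(x),f(x+d))\,dx$, which equals the mass moved back. Hence $\xi'$ has law $F$, and $\xi'-\xi$ equals each of $\pm d$ with probability $\alpha(d)/2$. Subtract $\xi$ from $Y_n$ and $\xi'$ from $Y_n'$. The difference of the coordinates is then a lazy simple random walk on $d\mathbb Z$ started at $t$, so it hits $0$. ∎
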